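\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ma{\mathcal M}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\av[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Critical smoothness of weighted spectral multipliers]
{Gaussian bounds and the critical smoothness of spectral multipliers on weighted spaces}
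\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a doubling space whose heat kernel has a Gaussian upper bound. To each $1<p<\infty$ and each weight $w\in A_p$ we attach an explicit index $s_\infty(p,w)$, and we prove that $F(L)$ is bounded on $L^p(w)$ whenever $F$ satisfies a H\"ormander condition of order $s>s_\infty(p,w)$. On $\R^n$ the index is optimal for every individual weight: if $s<s_\infty(p,w)$, the conclusion fails for some operator with Gaussian bounds. We also prove a version for multipliers with $L^q$ smoothness under a Plancherel estimate. The results contain the theorem of Duong, Sikora and Yan and its later extension to the class $A_{ps/n}$. For some weights they divide the required number of derivatives by the dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

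Let $X$ be a doubling metric measure space of dimension $n$, and let $L$ be a non-negative self-adjoint operator on $L^2(X)$ whose heat kernel has a Gaussian upper bound. Every bounded Borel function $F$ on $[0,\infty)$ defines a bounded operator $F(L)$ on $L^2(X)$. Given a Muckenhoupt weight $w$, we ask how smooth $F$ must be for $F(L)$ to be bounded on $L^p(X,w)$. Smoothness is measured by
\begin{equation}\label{hor}
\|F\|_{H^q_s}=\sup_{t>0}\|\eta\,\delta_tF\|_{W^q_s}.
\end{equation}
Here $\delta_tF(\xi)=F(t\xi)$, $W^q_s$ is the Bessel potential space on $\R$, and $0\ne\eta\in C_c^\infty(0,\infty)$; different cut-offs give equivalent norms. We take $F$ to be continuous on $(0,\infty)$ throughout.

Without weights, Duong, Ouhabaz and Sikora \cite{DOS} showed that $s>n/2$ suffices for all $1<p<\infty$. One may always take $q=\infty$, and one may take $2\le q<\infty$ if $L$ satisfies a corresponding Plancherel estimate. Under the same hypotheses Duong, Sikora and Yan \cite{DSY} obtained boundedness on $L^p(X,w)$ for
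$$
p>r_0,\qquad w\in A_{p/r_0},\qquad r_0=\max\Big\{1,\frac{2(n+D)}{2s+D}\Big\},
$$
where $D\in[0,n]$ measures how the volume of a ball depends on its centre. Bui \cite{B1} removed $D$ and reached $r_0=\max\{1,n/s\}$, which is the range of Kurtz and Wheeden \cite{KW} for Fourier multipliers. Related results concern generalized Gaussian estimates \cite{B2}, square functions \cite{GY}, Besov and Triebel--Lizorkin spaces \cite{BBD, BD} and sparse bounds \cite{BFP, Ch}. For instance, the recent sparse bounds of Chen \cite{Ch} give weights in $A_{p/r}\cap RH_{(t/p)'}$, $r<2<t$, with more than $n(1/r-1/t)+1/2$ derivatives in $L^2$. As far as we know, the best available result in the setting of \cite{DSY} is Bui's theorem, together with what follows from it by duality and interpolation.

These theorems use only the Muckenhoupt and reverse H\"older classes of the weight. For Fourier multipliers it is known that doubling exponents carry further information \cite{MWY, ST}. Closest to our point of view is the work of Bai, Guo and Xu \cite{BGX} on Fourier multipliers on weighted Besov spaces, where the problem reduces to one frequency scale. Their conditions are sharp over classes of weights with prescribed reverse H\"older exponents and $A_p$-dimensions in the sense of \cite{BHYY}.

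In this paper we determine the critical smoothness for each weight separately. We define an index $s_q(p,w)$ by testing $w$ on finite unions of balls of equal radius, and prove that
$$
s>\max\{1/q,\ s_q(p,w)\}
$$
suffices (Theorems \ref{th3.1} and \ref{th3.2}). We do not assume $s>n/2$. Conversely, for \emph{every} $w\in A_p(\R^n)$ and every $s<s_\infty(p,w)$ we construct an operator on $L^2(\R^n)$ with Gaussian bounds for which order $s$ does not suffice (Theorem \ref{th3.3}). So, under Gaussian bounds alone, the problem on $\R^n$ is settled except at $s=s_\infty(p,w)$.

The gain can be large. For $0<\beta<1$ the weights
$$
|x_1|^{\beta}|x_1-1|^{-\beta}\qquad\text{and}\qquad |x|^{n\beta}|x-e_1|^{-n\beta}
$$
on $\R^n$ belong to exactly the same Muckenhoupt and reverse H\"older classes. Their critical indices on $L^2$ are $\beta$ and $n\beta$. Hence no theorem stated in terms of those classes and Gaussian bounds can treat the first weight with fewer than $n\beta$ derivatives, whereas any number greater than $\beta$ is enough.

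Section 2 defines the index and recalls dyadic cubes. The main results are stated in Section 3. Sufficiency is proved in Section 4 and optimality in Section 5. In Section 6 we compute the index in examples and show that the exponent $n/s$ of \cite{B1} cannot be lowered.

\section{Weights and dyadic cubes}

Let $(X,d)$ be a metric space of diameter $d_X\in(0,\infty]$, with a Borel measure $\mu$ such that $V(x,r)=\mu(B(x,r))$ is positive and finite and
\begin{equation}\label{doub}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\end{equation}
We write $\av{\phi}{E}$ for the $\mu$-average of $\phi$ over $E$, and $\Ma$ for the uncentred maximal operator. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$.

\medskip\noindent{\bf Muckenhoupt weights.}
Let $1<p<\infty$. For a weight $w$ we always put
$$
\sigma=w^{1-p'} .
$$
Then $w\in A_p$ means that $\av{w}{B}^{1/p}\av{\sigma}{B}^{1/p'}\le C$ for all balls $B$, and $w\in RH_u$ means that $\av{w^u}{B}^{1/u}\le C\av wB$. The classes $A_1$ and $RH_\infty$ have their usual meaning, and $RH_1$ contains all weights. The following facts are standard; see \cite{ST}. The vector-valued statement follows from the scalar one by Rubio de Francia's extrapolation.

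\begin{lemma}\label{le2.1}
{\rm(i)} If $w\in A_p$, then $\sigma\in A_{p'}$, the measure $w\,d\mu$ is doubling, and $\Ma$ is bounded on $L^p(X,w)$ and on $L^p(X,w;\ell^2)$.

{\rm(ii)} Let $E$ be a measurable subset of a ball $B$ and $z=\mu(E)/\mu(B)$. If $w\in A_u$, then $w(E)\gtrsim z^uw(B)$. If $w\in RH_u$, then $w(E)\lesssim z^{1/u'}w(B)$.
\end{lemma}

\noindent{\bf The index of a weight.}
A \emph{$\rho$-cluster} is a finite non-empty family of pairwise disjoint balls of radius $\rho$. We denote a cluster and its union by the same letter $E$, and the number of its balls by $N(E)$. For $w\in A_p$ put
$$
\cR(E,E')=\frac{\mu(E)^{1/2}\,\mu(E')^{1/2}}{w(E)^{1/p}\,\sigma(E')^{1/p'}} .
$$
For $2\le q\le\infty$ and $\lambda\ge2$ let
\begin{equation}\label{Gamma}
\Gamma_q(\lambda)=\sup\ \min\big\{\lambda^{1/q},N(E)^{1/2},N(E')^{1/2}\big\}\,\cR(E,E'),
\end{equation}
the supremum being over all $\rho>0$ and all $\rho$-clusters $E,E'$ with $\diam(E\cup E')\le\lambda\rho$. We define
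\begin{equation}\label{index}
s_q(p,w)=\limsup_{\lambda\to\infty}\frac{\log\Gamma_q(\lambda)}{\log\lambda}.
\end{equation}
For $q=\infty$ the minimum in \eqref{Gamma} equals $1$. The function $\Gamma_q$ is non-decreasing, and it does not change when $(p,w)$ is replaced by $(p',\sigma)$. Also
\begin{equation}\label{compare}
0\le s_\infty(p,w)\le s_q(p,w)\le s_\infty(p,w)+1/q .
\end{equation}

\begin{lemma}\label{le2.2}
Let $1\le r\le\min\{p,2\}$, $\max\{p,2\}\le t\le\infty$ and $\theta=1/r-1/t$. If $w\in A_{p/r}\cap RH_{(t/p)'}$, then
$$
\Gamma_q(\lambda)\lesssim\lambda^{n\theta+(1-2\theta)_+/q}.
$$
In particular $\Gamma_q(\lambda)\lesssim\lambda^n$ for every $w\in A_p$.
\end{lemma}

\begin{proof}
Let $E,E'$ be as in \eqref{Gamma}, and let $B$ be a ball of radius $2\lambda\rho$ containing both. Put $z=\mu(E)/\mu(B)$, $z'=\mu(E')/\mu(B)$ and $N=\min\{N(E),N(E')\}$. By \eqref{doub}, $z,z'\gtrsim N\lambda^{-n}$. Since $\mu(E')\le w(E')^{1/p}\sigma(E')^{1/p'}$, Lemma \ref{le2.1} gives
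$$
\cR(E,E')\le\Big(\frac z{z'}\Big)^{1/2}\Big(\frac{w(E')}{w(E)}\Big)^{1/p}
\lesssim z^{\frac12-\frac1r}(z')^{\frac1t-\frac12}\lesssim\Big(\frac{\lambda^n}N\Big)^\theta .
$$
Finally, $\min\{\lambda^{1/q},N^{1/2}\}N^{-\theta}\le\lambda^{(1-2\theta)_+/q}$.
\end{proof}

\noindent{\bf Dyadic cubes.}
We use the adjacent systems of Hyt\"onen and Kairema \cite[Section 4]{HK}.

\begin{theorem}\label{th2.3}
There are constants $\kappa\in(0,1)$, $0<c_0<C_0$, $j_0\in\mathbb N$ and finitely many systems $\cD=(\cD_k)_{k\in\Z}$ of Borel partitions of $X$ with the following properties. In each system $\cD_{k+1}$ refines $\cD_k$, and each $Q\in\cD_k$ satisfies $B(z_Q,c_0\kappa^k)\subset Q\subset B(z_Q,C_0\kappa^k)$ for some $z_Q$. Every set of diameter at most $(4C_0+1)\kappa^{k-1}$ lies in a member of $\cD_{k-j_0}$ for one of the systems.
\end{theorem}

A cube always carries its generation $k$ as a label. Thus cubes of different generations are distinct even if they coincide as sets.

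\section{Spectral multiplier theorems for an individual weight}

From now on $L$ is a non-negative self-adjoint operator on $L^2(X)$, and $K_T$ denotes the kernel of an operator $T$. We say that $L$ satisfies $(GE)$ if, for some $m\ge2$ and $C,c>0$,
\begin{equation}\tag{$GE$}
|K_{e^{-tL}}(x,y)|\le\frac C{V(x,t^{1/m})}\exp\Big(-c\,\frac{d(x,y)^{m/(m-1)}}{t^{1/(m-1)}}\Big),\qquad t>0 .
\end{equation}
For a continuous function $G$ on $\R$ and $h\ge0$ put
$$
\|G\|_{q;h}=\Big\|\sup_{|u|\le h}|G(\cdot+u)|\Big\|_{L^q(\R)} .
$$
This increases with $h$. For $h>0$ and integers $k\ge1$,
\begin{equation}\label{window}
\|G\|_\infty\le(2h)^{-1/q}\|G\|_{q;h},\qquad\|G\|_{q;kh}\le k\|G\|_{q;h}.
\end{equation}
We say that $L$ satisfies $(P_q)$ if for every $b>1$ there is $C_b$ such that
\begin{equation}\tag{$P_q$}
\int_X|K_{G(\rho^mL)}(x,y)|^2\,d\mu(x)\le\frac{C_b}{V(y,\rho)}\,\|G\|^2_{q;\rho/d_X}
\end{equation}
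for all $\rho>0$ and all continuous $G$ supported in $[1/b,b]$. If $X$ is unbounded, the norm on the right is $\|G\|_{L^q}$. Either of the Plancherel estimates assumed in \cite{DOS, DSY} implies $(P_q)$; see Remark 1 below.

\begin{theorem}\label{th3.1}
Suppose that $L$ satisfies $(GE)$ and $(P_q)$ for some $2\le q\le\infty$. Let $1<p<\infty$, $w\in A_p$ and $s>\max\{1/q,s_q(p,w)\}$. Then
\begin{equation}\label{main}
\|F(L)\|_{L^p(X,w)\to L^p(X,w)}\le C\big(\|F\|_{H^q_s}+|F(0)|\big).
\end{equation}
\end{theorem}

By \cite[Lemma 2.2]{DOS}, $(GE)$ implies $(P_\infty)$. So the next theorem is a special case.

\begin{theorem}\label{th3.2}
Suppose that $L$ satisfies $(GE)$. Let $1<p<\infty$, $w\in A_p$ and $s>s_\infty(p,w)$. Then \eqref{main} holds with $q=\infty$.
\end{theorem}

On $\R^n$ there is no weight for which this threshold can be lowered.

\begin{theorem}\label{th3.3}
Let $n\ge1$, $1<p<\infty$, $w\in A_p(\R^n)$ and $0<s<s_\infty(p,w)$. There are a non-negative self-adjoint operator $L$ on $L^2(\R^n)$ satisfying $(GE)$ with $m=2$, and a bounded function $F$ with $\|F\|_{H^\infty_s}<\infty$, such that $F(L)$ is not bounded on $L^p(\R^n,w)$.
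\end{theorem}

For comparison with earlier work we record what Theorem \ref{th3.1} gives for the usual classes.

\begin{cor}\label{cor3.4}
Let $n\ge1$, and suppose that $L$ satisfies $(GE)$ and $(P_q)$. Then \eqref{main} holds in each of the following cases.

{\rm(a)} $r,t,\theta,w$ are as in Lemma {\rm\ref{le2.2}}, and $s>n\theta+(1-2\theta)_+/q$.

{\rm(b)} $s>n/2$, $r_0=\max\{1,n/s\}$, $p>r_0$ and $w\in A_{p/r_0}$.
\end{cor}

\begin{proof}
Since $n\ge2/q$, the condition in (a) forces $s>1/q$, so (a) follows from Lemma \ref{le2.2}. In (b), the self-improvement of Muckenhoupt weights gives $r_0<r<\min\{p,2\}$ with $w\in A_{p/r}$. Apply (a) with $t=\infty$.
\end{proof}

\noindent{\bf Remarks.}

1) Theorem 3.1 of \cite{DSY} assumes that
\begin{equation}\label{oldP}
\int_X|K_{F(\sqrt[m]L)}(x,y)|^2d\mu(x)\le CV(y,1/R)^{-1}\|\delta_RF\|_{L^q}^2
\end{equation}
when $F$ is supported in $[0,R]$. Taking $F(\xi)=G(\rho^m\xi^m)$ for $\xi\ge0$ and $R=b/\rho$ gives $(P_q)$. Theorem 3.3 of \cite{DSY} assumes $\mu(X)<\infty$, so that $d_X<\infty$, and assumes \eqref{oldP} for integers $R$, with the $L^q$ norm replaced by a discrete norm which is at most $\|\delta_RF\|_{q;1/R}$. For small $\rho$ and $R=\lceil b/\rho\rceil$ this is at most $C\|G\|_{q;C\rho}$, and $(P_q)$ follows from the second inequality in \eqref{window}. For the other $\rho$ it follows from $(P_\infty)$ and the first inequality in \eqref{window}.

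2) Corollary \ref{cor3.4}(b) is the range of \cite{B1}, which contains that of \cite{DSY}. Bounds like (a) are what interpolation leads one to expect. The new content of Theorem \ref{th3.1} is that $s_q(p,w)$ can be much smaller than the bound in Lemma \ref{le2.2}; see Section 6.

3) The operator in Theorem \ref{th3.3} may depend on $p$, $w$ and $s$, and a particular operator may need less smoothness. We make no claim at $s=s_\infty(p,w)$. For $q<\infty$ we do not prove that $s_q(p,w)$ is optimal for every weight; Proposition \ref{prop6.3} gives optimality for the classes $A_{p/r}$ with $r<2$.

\section{Proof of Theorem \ref{th3.1}}

We split $F(L)$ by frequency and by distance from the diagonal, and group the pieces for which the distance is a fixed multiple of the wavelength. This grouping goes back to Carbery \cite{Ca} and Seeger \cite{Se}; see also \cite{BRS}. Lemma \ref{le4.2} estimates one piece. Proposition \ref{prop4.3}, which is the main step, sums over all frequencies with only a logarithmic loss.

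We use two known results. Part (a) below is \cite[Lemma 4.3]{DOS} with $q=\infty$, after a finite partition of $[1/b,b]$. Part (b) follows from Khintchine's inequality and \cite[Theorem 3.2]{DSY}, applied to the multipliers $\sum_k\pm\psi(\kappa^{km}\xi)$ with $s$ so large that $r_0=1$.

\begin{lemma}\label{le4.1}
Suppose that $L$ satisfies $(GE)$.

{\rm(a)} For integers $a\ge1$, all $\rho>0$ and all $G$ supported in $[1/b,b]$,
$$
\int_X|K_{G(\rho^mL)}(x,y)|^2\Big(1+\frac{d(x,y)}\rho\Big)^{2a}d\mu(x)\le\frac{C_{a,b}}{V(y,\rho)}\|G\|_{C^{a+1}}^2 .
$$

{\rm(b)} If $\psi\in C_c^\infty(0,\infty)$ and $w\in A_p$, then
$$
\Big\|\Big(\sum_{k\in\Z}|\psi(\kappa^{km}L)f|^2\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\|f\|_{L^p(w)} .
$$
\end{lemma}

Write $G=\zeta G$ with $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/b,b]$. Part (a) for both factors and the Cauchy--Schwarz inequality give
\begin{equation}\label{pointwise}
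|K_{G(\rho^mL)}(x,y)|\lesssim\frac{\|G\|_{C^{a+1}}}{V(x,\rho)^{1/2}V(y,\rho)^{1/2}}\Big(1+\frac{d(x,y)}\rho\Big)^{-a}.
\end{equation}

\begin{lemma}\label{le4.2}
Suppose that $L$ satisfies $(GE)$ and $(P_q)$, and let $s>s_1>1/q$. Let $G$ be continuous and supported in $[1/b,b]$, with $\|G\|_{W^q_s}\le1$. Let $u,v\in L^2(X)$ vanish outside sets $Y,Y'$ which are covered by $N$ and $N'$ balls of radius $C_0\rho$, respectively. If $\lambda=1$, or if $\lambda>1$ and $\dist(Y,Y')\ge\lambda\rho$, then
$$
|\langle G(\rho^mL)u,v\rangle|\lesssim\lambda^{-s_1}\min\big\{\lambda^{1/q},N^{1/2},N'^{1/2}\big\}\|u\|_2\|v\|_2 .
$$
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Y'$ are non-empty, so the minimum is at least $1$. The case $\lambda=1$ follows from $\|G\|_\infty\lesssim1$. In the other case $\rho/d_X\le1/\lambda$.

Multiply the inhomogeneous Littlewood--Paley decomposition of $G$ by $\zeta$. This gives $G=\sum_{i\ge0}G_i$, where the $G_i$ are supported in a fixed compact subset of $(0,\infty)$ and
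$$
\|G_i^{(l)}\|_q\le C_l2^{i(l-s)},\qquad\|G_i^{(l)}\|_\infty\le C_l2^{i(l-s+1/q)} .
$$
For $q<\infty$ we have
$$
\sup_{|u|\le h}|G_i(\xi+u)|^q\le|G_i(\xi)|^q+q\int_{\xi-h}^{\xi+h}|G_i|^{q-1}|G_i'| .
$$
Integration in $\xi$ gives $\|G_i\|_{q;h}\lesssim2^{-is}(1+2^ih)^{1/q}$, and this also holds for $q=\infty$.

Put $\theta=s_1/s<1$, $G^\flat=\sum_{2^i\le\lambda^\theta}G_i$ and $G^\sharp=G-G^\flat$. Since $s>1/q$,
$$
\|G^\sharp\|_{q;1/\lambda}\lesssim\sum_{2^i>\lambda^\theta}2^{-is}(2^i\lambda^{-\theta})^{1/q}\lesssim\lambda^{-s_1}.
$$
By \eqref{window}, $G^\sharp(\rho^mL)$ has norm $O(\lambda^{1/q-s_1})$ on $L^2(X)$. By $(P_q)$ and the Minkowski and Cauchy--Schwarz inequalities,
$$
\|G^\sharp(\rho^mL)u\|_2\lesssim\lambda^{-s_1}\Big(\int_Y\frac{d\mu(y)}{V(y,\rho)}\Big)^{1/2}\|u\|_2\lesssim\lambda^{-s_1}N^{1/2}\|u\|_2 .
$$
The same argument applies to the adjoint and $v$. This proves the estimate for $G^\sharp$.

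Next, $\|G^\flat\|_{C^{a+1}}\lesssim\lambda^{\theta(a+1)}$. For $a>3n/2$, Schur's test with \eqref{pointwise} and \eqref{doub} gives
$$
|\langle G^\flat(\rho^mL)u,v\rangle|\lesssim\lambda^{\theta(a+1)+3n/2-a}\|u\|_2\|v\|_2 .
$$
The exponent is less than $-s_1$ when $a$ is large.
\end{proof}

Fix one dyadic system $\cD$ and an integer $\ell\ge1$, and put $\Lambda=2C_0c_0^{-1}\kappa^{-\ell}$. For $Q\in\cD_k$ let $\cC_Q$ be the set of its descendants in $\cD_{k+\ell}$. For $\cA,\cB\subset\cC_Q$ and a non-negative sequence $a=(a_I)$ indexed by the cubes, put
$$
M(\cA,\cB)=\min\big\{\Lambda^{1/q},(\#\cA)^{1/2},(\#\cB)^{1/2}\big\},
$$
$$
|a|_\cA=\Big(\sum_{I\in\cA}a_I^2\mu(I)\Big)^{1/2},\qquad\ba=\Big(\sum_Ia_I^2\chi_I\Big)^{1/2}.
$$
The last sum runs over all cubes of $\cD$. For a second sequence $b$ we define $|b|_\cB$ and $\bb$ in the same way.

\begin{prop}\label{prop4.3}
Let $w\in A_p$. For each $Q$ in a finite set of cubes, let complex numbers $T_Q(I,J)$, $I,J\in\cC_Q$, be given, and put $T_Q(\cA,\cB)=\sum_{I\in\cA,J\in\cB}T_Q(I,J)$. Suppose that
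\begin{equation}\label{hyp}
|T_Q(\cA,\cB)|\le M(\cA,\cB)\,|a|_\cA\,|b|_\cB\qquad\text{for all }\cA,\cB\subset\cC_Q .
\end{equation}
Then
$$
\sum_Q|T_Q(\cC_Q,\cC_Q)|\le C\ell^3\big(\Lambda^{1/q}+\Gamma_q(\Lambda)\big)\|\ba\|_{L^p(w)}\|\bb\|_{L^{p'}(\sigma)},
$$
where $C$ depends only on $X$, $p$ and $w$.
\end{prop}

\begin{proof}
The statement is symmetric in $(a,p,w)$ and $(b,p',\sigma)$, so we assume $p\ge2$. Normalize $\|\ba\|_{L^p(w)}=\|\bb\|_{L^{p'}(\sigma)}=1$ and write $\Gamma=\Gamma_q(\Lambda)$. The measure of a family $\cA\subset\cC_Q$ means the measure of its union. Put
$$
[a]_\cA=\Big(\sum_{I\in\cA}a_I^pw(I)\Big)^{1/p},\qquad[b]_\cB=\Big(\sum_{J\in\cB}b_J^{p'}\sigma(J)\Big)^{1/p'} .
$$
Each cube belongs to only one $\cC_Q$, and $p\ge2$. Hence
\begin{equation}\label{suma}
\sum_Q[a]_{\cC_Q}^p\le\int\ba^pw\,d\mu=1 .
\end{equation}

\emph{Step 1: a single cube $Q$.}
The inner balls of the cubes of a non-empty family $\cA\subset\cC_Q$ form a cluster. It lies in the union of $\cA$ and has comparable $\mu$-measure. So \eqref{Gamma} gives
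\begin{equation}\label{test}
M(\cA,\cB)\,\mu(\cA)^{1/2}\mu(\cB)^{1/2}\lesssim\Gamma\,w(\cA)^{1/p}\sigma(\cB)^{1/p'} .
\end{equation}
Every $\cA\subset\cC_Q$ can be partitioned into $O(\ell)$ families $\cA_i$ with
\begin{equation}\label{level}
\Big(\max_{I\in\cA_i}a_I\Big)\,w(\cA_i)^{1/p}\le2[a]_\cA .
\end{equation}
Indeed, by doubling there is an integer $i_0=O(\ell)$ with $w(Q)\le2^{i_0}w(I)$ for all $I\in\cC_Q$. Let $\alpha=\max_\cA a_I$. Take the families $\{2^{-i}\alpha<a_I\le2^{1-i}\alpha\}$ for $1\le i\le i_0$, together with $\{a_I\le2^{-i_0}\alpha\}$. The same can be done for $b$ and $\sigma$. With \eqref{hyp} and \eqref{test} this gives
\begin{equation}\label{single}
|T_Q(\cA,\cB)|\lesssim\ell^2\,\Gamma\,[a]_\cA[b]_\cB .
\end{equation}

\emph{Step 2: stopping cubes.}
We use the usual construction of principal cubes, for three functions at once. Start with the ancestors of all the given cubes $Q$ in one sufficiently coarse generation. The stopping children of a stopping cube $S$ are its maximal descendants $S'$ such that $\av\phi{S'}>6\av\phi S$ for at least one $\phi\in\{\ba,\bb,\sigma\}$. They cover at most half of the $\mu$-measure of $S$. The uncovered parts $E_S$ are pairwise disjoint, and $\sigma(S)\lesssim\sigma(E_S)$. By Lemma \ref{le2.1},
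\begin{equation}\label{carl}
\begin{split}
\sum_S\av\ba S\av\bb S\,\mu(S)&\lesssim\int\Ma\ba\,\Ma\bb\,d\mu\lesssim1,\\
\sum_S\av\bb S^{p'}\sigma(S)&\lesssim\int(\Ma\bb)^{p'}\sigma\,d\mu\lesssim1 .
\end{split}
\end{equation}
Let $\pi(I)$ be the stopping cube of latest generation among $I$ and its ancestors. If $\pi(I)=S$, the sum of $a_{I'}^2$ over $I$ and its ancestors is at most $\inf_I\ba^2\le36\av\ba S^2$. The same holds for $b$. Hence, pointwise,
\begin{equation}\label{good}
\sum_{\pi(I)=S}a_I^2\chi_I\le36\av\ba S^2\chi_S,\qquad\sum_{\pi(I)=S}b_I^2\chi_I\le36\av\bb S^2\chi_S .
\end{equation}

Split $\cC_Q$ into $\cG_Q=\{I\in\cC_Q:\pi(I)=\pi(Q)\}$ and $\cU_Q=\cC_Q\setminus\cG_Q$. Let $S=\pi(Q)$. The union of $\cU_Q$ is exactly the union of those stopping children $S'$ of $S$ which descend from $Q$ in at most $\ell$ generations. The dyadic parent of such an $S'$ does not satisfy the stopping condition, so $\av\sigma{S'}\lesssim\av\sigma S$. Each $S'$ occurs for at most $\ell$ cubes $Q$. Therefore
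\begin{equation}\label{U}
\sigma(\cU_Q)\lesssim\av\sigma S\,\mu(\cU_Q),\qquad\sum_{\pi(Q)=S}\mu(\cU_Q)\le\ell\mu(S).
\end{equation}
A cube $J\in\cU_Q$ lies fewer than $\ell$ generations below $\pi(J)$, and $b_J\le6\av\bb{\pi(J)}$. So \eqref{carl} gives
\begin{equation}\label{sumb}
\sum_Q[b]_{\cU_Q}^{p'}\lesssim\ell\sum_S\av\bb S^{p'}\sigma(S)\lesssim\ell .
\end{equation}

\emph{Step 3: summation.}
Write
$$
T_Q(\cC_Q,\cC_Q)=T_Q(\cG_Q,\cG_Q)+T_Q(\cC_Q,\cU_Q)+T_Q(\cU_Q,\cG_Q).
$$
For the first term, \eqref{hyp}, the Cauchy--Schwarz inequality, \eqref{good} and \eqref{carl} give
$$
\sum_Q|T_Q(\cG_Q,\cG_Q)|\lesssim\Lambda^{1/q}\sum_S\av\ba S\av\bb S\,\mu(S)\lesssim\Lambda^{1/q}.
$$
For the second, \eqref{single}, H\"older's inequality, \eqref{suma} and \eqref{sumb} give
$$
\sum_Q|T_Q(\cC_Q,\cU_Q)|\lesssim\ell^3\,\Gamma .
$$

The third term needs a different argument, because the numbers $[b]_{\cG_Q}$ are not controlled in $\ell^{p'}$. We may assume $\cU_Q\ne\emptyset$. Partition $\cU_Q$ into families $\cA_i$ as in \eqref{level}. Since $\#\cA_i\le\#\cU_Q$, we have $M(\cA_i,\cG_Q)\le M(\cA_i,\cU_Q)$. So we may apply \eqref{test} to the pair $(\cA_i,\cU_Q)$. With $S=\pi(Q)$ and \eqref{U}, it yields
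$$
M(\cA_i,\cG_Q)\,\mu(\cA_i)^{1/2}\lesssim\Gamma\,w(\cA_i)^{1/p}\av\sigma S^{1/p'}\mu(\cU_Q)^{\gamma},\qquad\gamma=\frac1{p'}-\frac12\ge0 .
$$
By \eqref{hyp} and \eqref{level},
$$
|T_Q(\cU_Q,\cG_Q)|\lesssim\ell\,\Gamma\,\av\sigma S^{1/p'}\,[a]_{\cC_Q}\,\mu(\cU_Q)^\gamma\,|b|_{\cG_Q}.
$$
Now $\frac1p+\gamma+\frac12=1$. H\"older's inequality, \eqref{U} and \eqref{good} show that the sum over all $Q$ with $\pi(Q)=S$ is at most a constant times
\begin{multline*}
\ell\,\Gamma\,\av\sigma S^{1/p'}\Big(\sum_{\pi(Q)=S}[a]^p_{\cC_Q}\Big)^{1/p}\big(\ell\mu(S)\big)^\gamma\av\bb S\,\mu(S)^{1/2}\\
\le\ell^2\,\Gamma\Big(\sum_{\pi(Q)=S}[a]^p_{\cC_Q}\Big)^{1/p}\av\bb S\,\sigma(S)^{1/p'} .
\end{multline*}
By H\"older's inequality, \eqref{suma} and \eqref{carl}, the sum over $S$ is $O(\ell^2\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th3.1}}]
After subtracting a constant and normalizing, we may assume $F(0)=0$ and $\|F\|_{H^q_s}\le1$. Fix $s_1$ with $\max\{1/q,s_q(p,w)\}<s_1<s$. Choose a real $\psi\in C_c^\infty(0,\infty)$ with $\sum_k\psi(\kappa^{km}\xi)^2=1$ for $\xi>0$, and $\tilde\psi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\psi$. For $f\in L^2\cap L^p(w)$ and $g\in L^2\cap L^{p'}(\sigma)$ put
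$$
f_k=\psi(\kappa^{km}L)f,\qquad g_k=\psi(\kappa^{km}L)g,\qquad F_k=\tilde\psi\,\delta_{\kappa^{-km}}F .
$$
Then $\|F_k\|_{W^q_s}\lesssim1$ and $\langle F(L)f,g\rangle=\sum_k\langle F_k(\kappa^{km}L)f_k,g_k\rangle$. It suffices to bound
\begin{equation}\label{trunc}
\sum_{|k|\le k_0}\big\langle F_k(\kappa^{km}L)(\chi_Bf_k),\chi_Bg_k\big\rangle
\end{equation}
uniformly in $k_0$ and in the ball $B$.

In each dyadic system put $a_I=\|f_k\|_{L^\infty(I)}$ and $b_I=\|g_k\|_{L^\infty(I)}$ for $I\in\cD_k$. By \eqref{pointwise} for $\psi$, we have $a_I\lesssim\inf_I\Ma(\tilde\psi(\kappa^{km}L)f)$, and similarly for $b_I$. Lemmas \ref{le2.1}(i) and \ref{le4.1}(b) give
\begin{equation}\label{sq}
\|\ba\|_{L^p(w)}\lesssim\|f\|_{L^p(w)},\qquad\|\bb\|_{L^{p'}(\sigma)}\lesssim\|g\|_{L^{p'}(\sigma)} .
\end{equation}

Fix one system as a reference. Call two of its cubes of generation $i$ neighbours if their distance is at most $\kappa^i$. Parents of neighbours are neighbours. For $j\ge0$ let $\mathcal W_{k,j}$ be the set of pairs $(P,P')$ of generation $k-j$ whose parents are neighbours and which, if $j\ge1$, are not neighbours themselves. For fixed $k$, the sets $P\times P'$ with $(P,P')\in\bigcup_j\mathcal W_{k,j}$ partition $X\times X$. Hence \eqref{trunc} equals $\sum_{j\ge0}\Sigma_j$, where
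$$
\Sigma_j=\sum_{|k|\le k_0}\ \sum_{(P,P')\in\mathcal W_{k,j}}\big\langle F_k(\kappa^{km}L)(\chi_{P\cap B}f_k),\chi_{P'\cap B}\,g_k\big\rangle .
$$
Only finitely many terms are non-zero.

Fix $j$ and let $\ell=j+j_0$. By Theorem \ref{th2.3} we can assign to each $(P,P')\in\mathcal W_{k,j}$ a cube $Q\supset P\cup P'$ of generation $k-\ell$ in one of the systems. By doubling, each $Q$ is assigned to $O(1)$ pairs. So the pairs split into $O(1)$ classes, in each of which the system is fixed and the assignment is injective. Within one class put
$$
T_Q(I,J)=\big\langle F_k(\kappa^{km}L)(\chi_{I\cap P\cap B}f_k),\chi_{J\cap P'\cap B}\,g_k\big\rangle,\qquad I,J\in\cC_Q .
$$
Lemma \ref{le4.2}, with $\rho=\kappa^k$ and $\lambda=\kappa^{-j}\le\Lambda$, shows that \eqref{hyp} holds with an extra factor $C\kappa^{js_1}$. By Proposition \ref{prop4.3} and \eqref{sq},
$$
|\Sigma_j|\lesssim(1+j)^3\kappa^{js_1}\big(\kappa^{-j/q}+\Gamma_q(C\kappa^{-j})\big)\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
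$$
By the choice of $s_1$, the right-hand side is summable in $j$.
\end{proof}

\section{Proof of Theorem \ref{th3.3}}

In this section $X=\R^n$. Since $s_\infty(p,w)=s_\infty(p',\sigma)$ and $F(L)^*=\overline F(L)$, we may assume $p\le2$. Put $s_*=s_\infty(p,w)$. Fix a non-integer $s_1\in(s,s_*)$ and $0<\epsilon<s_*-s_1$. Let $\cH$ be the Banach space of functions on $(0,\infty)$, extended by $F(0)=0$, with the norm
$$
\|F\|_\cH=\sup_{t>0}\|\delta_tF\|_{C^{s_1}([1,2])} .
$$
This norm dominates $\|F\|_\infty$ and $\|F\|_{H^q_s}$ for $2\le q\le\infty$. If $T\ge1$ and $|\xi^lF^{(l)}(\xi)|\le C_lT^l$ for all $l\ge0$, then $\|F\|_\cH\lesssim T^{s_1}$.

We shall construct one operator $L$, numbers $\lambda_\nu\to\infty$, multipliers $F_\nu$ and bounded compactly supported functions $f_\nu,g_\nu$ such that
\begin{equation}\label{goal}
\begin{gathered}
\|F_\nu\|_\cH\le\lambda_\nu^{s_1+o(1)},\qquad|\langle F_\nu(L)f_\nu,g_\nu\rangle|\gtrsim1,\\
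\|f_\nu\|_{L^p(w)}\|g_\nu\|_{L^{p'}(\sigma)}\le\lambda_\nu^{\epsilon-s_*+o(1)} .
\end{gathered}
\end{equation}
Then the functionals $F\mapsto\langle F(L)f_\nu,g_\nu\rangle/(\|f_\nu\|_{L^p(w)}\|g_\nu\|_{L^{p'}(\sigma)})$ are continuous on $\cH$ and have unbounded norms. The uniform boundedness principle gives Theorem \ref{th3.3}.

We first choose convenient clusters for which \eqref{Gamma} is almost attained.

\begin{lemma}\label{le5.1}
There are $\lambda_\nu\to\infty$, balls $E_\nu=B(x_\nu,\rho_\nu)$ and $\rho_\nu$-clusters $E'_\nu\subset B(y_\nu,r_\nu)$ such that
$$
\cR(E_\nu,E'_\nu)\ge\lambda_\nu^{s_*-o(1)},\qquad|x_\nu-y_\nu|\le\lambda_\nu\rho_\nu,\qquad\rho_\nu\le r_\nu=o(|x_\nu-y_\nu|),
$$
and such that one of the following holds:

{\rm(a)} $\rho_\nu\to\infty$;

{\rm(b)} $\rho_\nu\to0$, $r_\nu=o(1+|y_\nu|)$, and $x_\nu$ and $y_\nu$ converge in $\R^n\cup\{\infty\}$.
\end{lemma}

\begin{proof}
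We omit the index $\nu$. By \eqref{index} there is a sequence of $\rho$-clusters with $\diam(E\cup E')\le\lambda\rho$ and $\cR(E,E')\ge\lambda^{s_*-o(1)}$. Since $p\le2$, replacing $E$ by its ball of least $w$-measure does not decrease $\cR$. So let $E=B(x,\rho)$.

Along a subsequence, $\rho$ either tends to infinity or is bounded. In the second case divide all radii by $\log\lambda$ and replace $\lambda$ by $\lambda\log\lambda$. This costs at most a power of $\log\lambda$ in $\cR$, and now $\rho\to0$.

If we keep only a proportion $\theta$ of the balls of $E'$, the new value of $\cR$ is at least $\theta^{1/2}$ times the old one. Put $M=\log\lambda$. For large $\nu$, fewer than half of the centres of $E'$ lie within $M\rho$ of $x$. Otherwise Lemma \ref{le2.2} would give $\cR\lesssim M^n$, which is impossible because $s_*>0$. Discard these balls.

Let $D(z)=|z-x|$ if $\rho\to\infty$, and $D(z)=\min\{|z-x|,1+|z|\}$ if $\rho\to0$. At the remaining centres $\rho\le D\le\lambda\rho$, and each set $\{D\le t\}$ lies in two closed balls of radius $t$. So these centres are covered by $O(M^{n+1})$ balls $B(y,D(y)/M)$, each centred at one of them. Choose the ball that contains most centres, keep only those centres, and put $r=D(y)/M+\rho$. Then $r\le2|x-y|/M$. If $\rho\to0$, then also $r=o(1+|y|)$. A further subsequence gives the convergence in (b).
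\end{proof}

\begin{proof}[Proof of \eqref{goal} for $n=1$]
Take $L=-d^2/dx^2$. Keep a fixed proportion of the intervals of $E'$ and move each by at most $\rho$. By doubling this costs only a constant in $\cR$. We may thus assume that their centres are $x+\rho k_i$, $1\le i\le N$, where the $2N$ integers $\pm k_i$ are $4$-separated and $|k_i|\lesssim\lambda$. By the Salem--Zygmund inequality \cite{SZ} there are signs $\varepsilon_i$ such that $P(\theta)=\sum_i\varepsilon_i\cos(k_i\theta)$ satisfies $\|P\|_\infty\lesssim(N\log\lambda)^{1/2}$.

Fix an even $\phi\ge0$ in $C_c^\infty(-1,1)$ with integral $1$, and put
$$
F(\xi)=N^{-1/2}\hat\phi(\rho\sqrt\xi)P(\rho\sqrt\xi).
$$
Bernstein's inequality gives $\|F\|_\cH\lesssim\lambda^{s_1}(\log\lambda)^{1/2}$. With $\phi_\rho=\rho^{-1}\phi(\cdot/\rho)$, the operator $F(L)$ is convolution with
$$
\tfrac12N^{-1/2}\sum_i\varepsilon_i\big(\phi_\rho(\cdot-\rho k_i)+\phi_\rho(\cdot+\rho k_i)\big).
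$$
Let $f=|E|^{-1/2}\chi_E$ and $g=|E'|^{-1/2}\sum_i\varepsilon_i\chi_{B(x+\rho k_i,\rho)}$. Then $\langle F(L)f,g\rangle\gtrsim1$ and $\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}=1/\cR(E,E')$.
\end{proof}

From now on $n\ge2$. We build a branching waveguide which carries a pulse from $E_\nu$ to many balls of $E'_\nu$ at the same instant.

The \emph{cells} of a grid of mesh $\rho$ are the cubes $\rho(z+[0,1]^n)$, $z\in\Z^n$, in some Cartesian coordinates. Let $0<\tau<1/2$. A \emph{$\tau$-tree of height $T$} is a finite rooted tree whose vertices are distinct cells $e$, with masses $\omega_e>0$, such that:
\begin{itemize}
\item each cell $e$ other than the root shares a face with its parent $\hat e$, and $\omega_e\ge\tau\omega_{\hat e}$;
\item the root has mass $1$ and one child, and all leaves have depth $T$;
\item a cell which is not a leaf has either one child, or two children across opposite faces, and its mass is the sum of their masses.
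\end{itemize}

The reduction to an interval in the next proof is the familiar one for radial functions on metric trees; see \cite{NS}. The heat kernel bound uses the methods of Nash and Davies.

\begin{lemma}\label{le5.2}
Given a $\tau$-tree of height $T$ in a grid of mesh $\rho$, there are a contractible compact polyhedron $\Omega$ and a non-negative self-adjoint operator $L_\Omega$ on $L^2(\Omega,dx)$ with the following properties. The constants depend only on $n$, $\tau$ and $s_1$.

{\rm(i)} $\Omega$ lies in the union of the cells of the tree, at distance at least $\rho/8$ from all vertices of the grid.

{\rm(ii)} $|K_{e^{-tL_\Omega}}(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t}$ for all $t>0$.

{\rm(iii)} There are $F$ with $\|F\|_\cH\lesssim T^{s_1}$ and $f,g\in L^2(\Omega)$ with $\langle F(L_\Omega)f,g\rangle\ge1/2$. The function $f$ is supported in the root, $g$ is supported in the parents of the leaves, and
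$$
|f|\lesssim\rho^{-n/2},\qquad|g|\lesssim\rho^{-n/2}\max_{e\ {\rm leaf}}\omega_e^{1/2}.
$$
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$.

\emph{Step 1: the domain.}
The \emph{port} of a face is the concentric $(n-1)$-cube of half the side length. For a cell $e$ other than the root, let $\Pi_e$ be the port of the face shared with $\hat e$. For the root, let $\Pi_e$ be the port of the face opposite its child. If $e$ is an only child, put $\Pi_e^-=\Pi_{\hat e}$. If $\hat e$ has two children, cut $\Pi_{\hat e}$ by a hyperplane parallel to their ports into two boxes, one on the side of each child, with areas proportional to the masses of the children. Let $\Pi^-_e$ be the box on the side of $e$. In both cases
\begin{equation}\label{flux}
|\Pi_e^-|/|\Pi_{\hat e}|=\omega_e/\omega_{\hat e}.
\end{equation}
Let $P_e\subset\hat e$ be the convex hull of $\Pi_e^-\cup\Pi_e$, and let $\Omega=\bigcup P_e$. Here and below $e$ runs over the cells other than the root.

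After a similarity taking $\hat e$ to $[-2,2]^n$, the piece $P_e$ is either $[-2,2]\times[-1,1]^{n-1}$, or the product of $[-1,1]^{n-2}$ with the quadrilateral with vertices
$$
(-2,1),\quad(-2,c),\quad(1,2),\quad(-1,2),\qquad-1\le c\le1-2\tau .
$$
These quadrilaterals are strictly convex, uniformly in $c$. Bilinear interpolation therefore gives diffeomorphisms $\Psi_e:[0,1]\times[0,1]^{n-1}\to P_e$ with uniform bi-Lipschitz constants, such that $\Psi_e(0,\cdot)$ and $\Psi_e(1,\cdot)$ are affine maps onto $\Pi_e^-$ and $\Pi_e$. Property (i) is clear from this description.

The piece $P_e$ meets the boundary of $\hat e$ only in $\Pi^-_e\cup\Pi_e$, and the pieces of two siblings meet only along the cut. So, if we add the pieces in order of depth, each new piece meets the earlier ones exactly in its face $\Pi_e^-$. Hence $\Omega$ is contractible.

\emph{Step 2: the operator.}
Write $u_e=u\circ\Psi_e$. Define a density $\omega$ on $\Omega$ by $\int u\,\omega\,dx=\sum_e\omega_e\int_{[0,1]^n}u_e$. Then $\omega\approx\omega_e$ on $P_e$. On $L^2(\omega)$ consider the form
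$$
\cE(u,v)=\sum_e\omega_e\int_{[0,1]^n}\nabla u_e\cdot\overline{\nabla v_e}.
$$
Its domain consists of the functions which are $H^1$ on each piece and whose traces from $P_e$ and $P_{\hat e}$ agree on $\Pi_e^-$ whenever $\hat e$ is not the root. The form is densely defined and closed. For real $u$ in the domain, $|u|$ is in the domain and has the same energy. So the associated operator $L_0$ generates a positivity preserving semigroup. Put
$$
L_\Omega=\omega^{1/2}(L_0+1)\,\omega^{-1/2}\qquad\text{on }L^2(\Omega,dx).
$$

\emph{Step 3: proof of} (ii).
Fix a smooth $\zeta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Define $W$ on $\Omega$ by
$$
W_e(z,y)=(1-\zeta(z))\,\omega_{\hat e}^{-1/2}+\zeta(z)\,\omega_e^{-1/2}.
$$
Then $W\approx\omega^{-1/2}$, and $W$ lies in the form domain. Integration by parts in $z$ shows that $W$ lies in the domain of $L_0$, with $(L_0W)_e=-\partial_z^2W_e$. So $|L_0W|\lesssim W$.

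Let $0\le u\in L^2(\omega)$ with $\int u\,\omega^{1/2}dx=1$, and put $u(t)=e^{-tL_0}u$. Then $\frac d{dt}\int u(t)W\omega\lesssim\int u(t)W\omega$. Hence $\int u(t)\,\omega^{1/2}dx\lesssim1$ for $t\le1$.

On the unit cube, the Poincar\'e inequality on subcubes gives
$$
\|v\|_2^2\le r^2\|\nabla v\|_2^2+Cr^{-n}\|v\|_1^2,\qquad0<r\le1 .
$$
Apply this to each $u(t)_e$, multiply by $\omega_e$ and sum. For $U(t)=\|u(t)\|^2_{L^2(\omega)}$ and $t\le1$ we get $U\le-r^2U'/2+Cr^{-n}$. The choice $r^2=2t/n$ gives $(t^nU)'\lesssim t^{n/2-1}$, so $U(t)\lesssim t^{-n/2}$. Thus, for all $t>0$,
$$
\|e^{-tL_\Omega}\|_{1\to2}\lesssim e^{-t}\min\{t,1\}^{-n/4}\lesssim t^{-n/4},
$$
and by duality $\|e^{-tL_\Omega}\|_{1\to\infty}\lesssim t^{-n/2}$.

If $\varphi$ is a real Lipschitz function on $\R^n$ with constant $\alpha$, then
$$
{\rm Re}\,\cE(e^{-\varphi}u,e^\varphi u)\ge-C\alpha^2\|u\|^2_{L^2(\omega)} .
$$
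Hence $\|e^\varphi e^{-tL_\Omega}e^{-\varphi}\|_{2\to2}\le e^{C\alpha^2t}$. Take $\varphi$ to be $\alpha$ times a distance function and optimize in $\alpha$. This gives the Davies--Gaffney estimate
$$
|\langle e^{-tL_\Omega}u,v\rangle|\le e^{-r^2/4t}\|u\|_2\|v\|_2,
$$
where $r$ is the distance between the supports of $u$ and $v$ in a metric $d(x,y)=c|x-y|$. By a theorem of Coulhon and Sikora \cite[Section 4]{CS}, this estimate and the bound $\|e^{-tL_\Omega}\|_{1\to\infty}\lesssim t^{-n/2}$ imply that the kernel is at most $Ct^{-n/2}(1+d^2/4t)^{n/2}e^{-d^2/4t}$. This proves (ii).

\emph{Step 4: proof of} (iii).
Let $A$ be the Neumann realization of $-d^2/dz^2$ on $(0,T)$. Define $J:L^2(0,T)\to L^2(\omega)$ by $(J\phi)_e(z,y)=\phi(k-1+z)$ when $e$ has depth $k$. The masses at each depth sum to $1$, so $J$ is an isometry. Its adjoint is given by
$$
J^*v(k-1+z)=\sum_{e\text{ of depth }k}\omega_e\int v_e(z,y)\,dy .
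$$
The map $J$ sends $H^1(0,T)$ into the form domain. If $v$ is in the form domain, then $J^*v$ is $H^1$ on each unit interval. Its one-sided limits at the integers agree, by \eqref{flux} and because $\Psi_e$ is affine on both ends. So $J^*v\in H^1(0,T)$, and
$$
\cE(J\phi,v)=\int_0^T\phi'\,\overline{(J^*v)'} .
$$
It follows that $L_0J\phi=JA\phi$ for $\phi$ in the domain of $A$. Hence $G(L_0)J=JG(A)$ for all bounded Borel functions $G$.

Fix a real $\phi_0\in C_c^\infty(0,1)$ such that $\phi=-\phi_0''$ has $L^2$ norm $1$. For the spectral measure of $A$ at $\phi$, the set $[0,h]\cup[1/h,\infty)$ has mass at most $h^2(\|\phi_0\|_2^2+\|\phi''\|_2^2)$. So there is $\Phi\in C_c^\infty(0,\infty)$, independent of $T$, with $0\le\Phi\le1$ and $\langle\Phi(A)\phi,\phi\rangle\ge1/2$. Expansion in the eigenfunctions $\cos(k\pi z/T)$ shows that $\cos(T\sqrt A)$ is the reflection $z\mapsto T-z$. Put
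$$
F(\xi)=\Phi(\xi-1)\cos\big(T\sqrt{\xi-1}\big),\qquad f=\omega^{1/2}J\phi,\qquad g=\omega^{1/2}J\big(\phi(T-\cdot)\big),
$$
with $F=0$ on $[0,1]$. Then $\langle F(L_\Omega)f,g\rangle=\langle\Phi(A)\phi,\phi\rangle\ge1/2$. The other assertions in (iii) follow from these formulas.
\end{proof}

To lay out the tree we use the H-tree, known from the design of clock networks. We identify cells with points of $\Z^n$. A \emph{chain} is a sequence of cells in which consecutive cells share a face.

\begin{lemma}\label{le5.3}
Let $k\ge1$ and $R=\{0,\dots,2^{k+1}\}^n$. Let $\cL$ be a non-empty set of points of $R$ with all coordinates odd. Suppose that a chain of $T_0$ cells joins $e_0\notin R$ to $R$. Then the union of the chain and $R$ contains a $\tau$-tree with root $e_0$ and height at most $T_0+C2^k$, whose leaves belong to $\cL$ and have masses at most $(1-\tau)^{-nk}/\#\cL$.
\end{lemma}

\begin{proof}
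Bisect the open box $(0,2^{k+1})^n$ repeatedly, in the directions $1,\dots,n,1,\dots$, for $nk$ rounds. Join the centre of each bisected box to the centres of its two halves. These segments are parallel to the axes and have integer endpoints. Apart from its starting point, the segment leading to the centre of a box lies inside that open box. Since $n\ge2$, it also lies in the hyperplane which bisects that box next. So the segments form a tree in $\Z^n$, branching in opposite directions. Its leaves are the points with odd coordinates, and they all have depth $n(2^k-1)$.

Add a stem from the centre of $R$ to the boundary of $R$ in the second coordinate direction. It lies in the first bisecting hyperplane. Follow the given chain until it first meets $R$, continue within the boundary of $R$ to the foot of the stem in $O(2^k)$ steps, and erase loops. We now have a tree rooted at $e_0$.

Let $N_e$ be the number of points of $\cL$ among $e$ and its descendants. Give the root mass $1$ and move down the tree. At a branching cell $e$, if both children $e'$ satisfy $N_{e'}\ge\tau N_e$, divide the mass in proportion to $N_{e'}$. Otherwise delete the branch with smaller $N_{e'}$ and give the whole mass to the other. The ratio $\omega_e/N_e$ starts at $1/\#\cL$. It grows by a factor of at most $(1-\tau)^{-1}$ at each of the $nk$ branchings.
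\end{proof}

\begin{proof}[Proof of \eqref{goal} for $n\ge2$]
Fix $\tau$ with $(1-\tau)^{-n/2}\le2^\epsilon$, and take the sequence of Lemma \ref{le5.1}. In case (a) let $Z=\emptyset$, and use grids of mesh $\rho_\nu$ with a vertex at the origin. In case (b) let $Z$ be the set of finite limits of $x_\nu$ and $y_\nu$. It has at most two points, so for large $\nu$ there is a grid of mesh between $\rho_\nu/2$ and $\rho_\nu$ with these points as vertices. We use that grid.

\emph{Step 1: one waveguide.}
Let $Y\subset\R^n\setminus Z$ be compact with connected complement. We claim that for all large $\nu$ there are $\Omega,L_\Omega,F,f,g$ as in Lemma \ref{le5.2} such that $\Omega\cap(Y\cup Z)=\emptyset$ and
\begin{equation}\label{claim}
\|F\|_\cH\lesssim(\lambda_\nu\log\lambda_\nu)^{s_1},\qquad\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}\lesssim\frac{\lambda_\nu^\epsilon}{\cR(E_\nu,E'_\nu)},
\end{equation}
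with constants independent of $Y$.

Choose a translate of a block $R$ as in Lemma \ref{le5.3}, with $2^k\approx r_\nu/\rho_\nu\le\lambda_\nu$, whose cells cover $B(y_\nu,r_\nu)$ and lie in $B(y_\nu,Cr_\nu)$. Let $e_0$ be a cell containing $x_\nu$. For large $\nu$ it is not in $R$. For each ball of $E'_\nu$ choose a cell of $R$ with odd coordinates within $C\rho_\nu$ of it. These cells form a set $\cL$ with $\#\cL\approx N(E_\nu')$.

In case (a), join $e_0$ to $R$ by a shortest chain. It has $O(\lambda_\nu)$ cells. By Lemma \ref{le5.2}(i), any domain $\Omega$ built on this grid misses $B(0,\rho_\nu/8)$, which contains $Y$ for large $\nu$.

In case (b), form a closed connected set $O$, disjoint from $Y$, out of small balls about the points of $Z$, the exterior of a large ball, and finitely many polygonal arcs. For large $\nu$ it contains $x_\nu$ and $y_\nu$. Any two points $x,y\in O$ are joined in $O$ by a path of length at most $C_Y(1+|x-y|)$. If $|x-y|\le\dist(O,Y)/2$, use the straight segment instead. In this way we join $x_\nu$ to $y_\nu$ by a path of length at most $C_Y|x_\nu-y_\nu|$ which keeps a fixed positive distance from $Y$. The cells meeting this path contain a chain from $e_0$ to $R$ with at most $C_Y\lambda_\nu$ cells. For large $\nu$ the chain misses $Y$. So does $R$, because $\dist(y_\nu,Y)\ge c_Y(1+|y_\nu|)$ and $r_\nu=o(1+|y_\nu|)$.

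In both cases Lemma \ref{le5.3} gives, for large $\nu$, a $\tau$-tree of height at most $\lambda_\nu\log\lambda_\nu$. Apply Lemma \ref{le5.2}. The domain $\Omega$ misses $Y$, and it misses $Z$ by (i). Moreover
$$
|f|\lesssim|E_\nu|^{-1/2},\qquad|g|\lesssim\lambda_\nu^\epsilon|E'_\nu|^{-1/2},
$$
and $f$ and $g$ are supported within $C\rho_\nu$ of $E_\nu$ and $E'_\nu$, respectively. Since $w$ and $\sigma$ are doubling, \eqref{claim} follows.

\emph{Step 2: one operator on $\R^n$.}
We construct increasing compact sets $Y_i\subset\R^n\setminus Z$, starting from $Y_0=\emptyset$. Each will be a finite disjoint union of contractible polyhedra. By Alexander duality such a set has connected complement, because $n\ge2$. Given $Y_{i-1}$, Step 1 provides an index $\nu_i\ge i$ and a domain $\Omega_i$ disjoint from $Y_{i-1}\cup Z$. Form $Y_i$ from $Y_{i-1}\cup\Omega_i$ by adding finitely many disjoint closed cubes in the complement of $Y_{i-1}\cup\Omega_i\cup Z$, so that $|B(0,i)\setminus Y_i|<1/i$.

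Up to a null set, $\R^n$ is the disjoint union of the $\Omega_i$ and the added cubes. Let $L$ be the direct sum of the operators $L_{\Omega_i}$ and of the Dirichlet Laplacians on the cubes. The heat kernels of the latter are dominated by the Gauss kernel, and the constants in Lemma \ref{le5.2}(ii) do not depend on $i$. So $L$ satisfies $(GE)$ with $m=2$. By \eqref{claim} and Lemma \ref{le5.1}, \eqref{goal} holds along the sequence $\nu_i$.
\end{proof}

\section{Applications}

\subsection{Power weights}
Let $X=\R^n$, $1<p\le2$, $\gamma=1/p-1/2$ and $w\in A_p$. For a ball $B$ put $u_B=\av wB^{1/p}$, so that $\sigma(B)\approx|B|u_B^{-p'}$. Since $1/2=1/p'+\gamma$, H\"older's inequality over the balls of $E'$ gives
\begin{equation}\label{upper}
\cR(E,E')\lesssim\frac{\|(u_B)_{B\in E'}\|_{\ell^{1/\gamma}}}{\min_{B\in E}u_B}.
\end{equation}
The two sides are comparable if $E$ is a single ball and the $u_B$, $B\in E'$, are comparable to one another. Below we write $x=(x',x'')\in\R^k\times\R^{n-k}$, where $1\le k\le n$.

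\begin{prop}\label{prop6.1}
Let $1<p<\infty$, $-k<\beta<k(p-1)$ and $\gamma=|1/p-1/2|$. Then
$$
s_\infty(p,|x'|^\beta)=n\gamma+
\begin{cases}
\max\{0,\ \beta/p,\ -\beta/p-k\gamma\},&p\le2,\\
\max\{0,\ -\beta/p,\ \beta/p-k\gamma\},&p\ge2 .
\end{cases}
$$
\end{prop}

\begin{proof}
By duality and homogeneity we may take $p\le2$ and $\rho=1$. Then $u_{B(x,1)}\approx(1+|x'|)^{\beta/p}$. If $E\cup E'$ has distance at least $\lambda$ from $\{x'=0\}$, then \eqref{upper} gives $\cR\lesssim\lambda^{n\gamma}$. Otherwise it gives $\cR\lesssim\lambda^{n\gamma+\beta/p}$ for $\beta\ge0$, and
$$
\cR\lesssim\lambda^{-\beta/p}\lambda^{(n-k)\gamma}\big(1+\lambda^{k\gamma+\beta/p}\big)\log\lambda\qquad\text{for }\beta<0 .
$$
For the lower bounds, first let $E'$ consist of about $\lambda^n$ balls on which $|x'|\approx\lambda$. Taking for $E$ one of these balls gives the exponent $n\gamma$. Taking $E$ centred on $\{x'=0\}$ gives $n\gamma+\beta/p$. Finally, let $E$ be a ball on which $|x'|\approx\lambda$, and let $E'$ consist of about $\lambda^{n-k}$ balls centred on $\{x'=0\}$. This gives $(n-k)\gamma-\beta/p$.
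\end{proof}

For example, a Schr\"odinger operator $L=-\Delta+V$ with $0\le V\in L^1_{\rm loc}(\R^n)$ satisfies $(GE)$. So $F(L)$ is bounded on $L^2(\R^n,|x_1|^\beta)$, $|\beta|<1$, as soon as $\|F\|_{H^\infty_s}<\infty$ for some $s>|\beta|/2$. Corollary \ref{cor3.4}(a) would require $s>n|\beta|/2$.

\subsection{Weights in the same classes}
The next example shows a gain also in the range $s>n/2$ considered in \cite{B1, DSY}.

\begin{prop}\label{prop6.2}
Let $0<\beta<1$ and $w_k(x)=|x'|^{k\beta}|x'-e_1|^{-k\beta}$, where $x'\in\R^k$ and $1\le k\le n$. Then $w_k\in A_u$ if and only if $u>1+\beta$, and $w_k\in RH_u$ if and only if $u<1/\beta$. However,
$$
s_\infty(2,w_k)=k\beta .
$$
\end{prop}

\begin{proof}
The conditions on $u$ are necessary by local integrability. They are sufficient because $|x'|^{-\alpha}\in A_1$ for $0\le\alpha<k$, because $v_1v_2^{1-u}\in A_u$ for $v_1,v_2\in A_1$, and because $w^u\in A_\infty$ implies $w\in RH_u$. Next,
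$$
\av{w_k}{B(x,\rho)}\approx\Big(\frac{\rho+|x'|}{\rho+|x'-e_1|}\Big)^{k\beta}.
$$
This changes by a factor $O(\lambda^{2k\beta})$ when $x$ moves by at most $\lambda\rho$. So \eqref{upper} gives $\Gamma_\infty(\lambda)\lesssim\lambda^{k\beta}$. The balls $B(0,\rho)$ and $B(e_1,\rho)$ with $\rho\approx1/\lambda$ give the reverse bound.
\end{proof}

By \eqref{compare}, Theorem \ref{th3.1} applies on $L^2(\R^n,w_1)$ whenever $s>\beta+1/q$, in every dimension. The theorems of \cite{B1, DSY} for the class $A_{p/r_0}$ require $s>n(1+\beta)/2$. The interpolated form \cite[Theorem 5.1]{DSY} requires $s>n\max\{1/2,\beta\}$.

\subsection{Compact manifolds}
On the sphere $S^n$, $n\ge2$, let $L=-\Delta+(n-1)^2/4$. This operator satisfies $(GE)$, and it satisfies $(P_2)$ by \cite[Corollary 6.4]{DSY} and Remark 1. Even for this operator the exponent $r_0$ in Corollary \ref{cor3.4}(b) cannot be lowered.

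\begin{prop}\label{prop6.3}
Let $1\le r<p<\infty$ and $0<s<n/r$. There are $w\in A_{p/r}(S^n)$ and a bounded function $F$, with $\|F\|_{H^q_s}<\infty$ for all $2\le q\le\infty$, such that $F(L)$ is not bounded on $L^p(S^n,w)$.
\end{prop}

\begin{proof}
Choose $0<\alpha<n(p/r-1)$, $0<\beta<n$ and a non-integer $s_1$ with $s<s_1<(\alpha+\beta)/p$. Define $\cH$ as in Section 5. Fix $z\in S^n$ and let $w(x)=d(x,z)^\alpha d(x,-z)^{-\beta}$. As in the previous proof, $w\in A_{p/r}$.

For $R\ge1$ let $F_R(\xi)=\exp(i\pi\sqrt\xi-\xi/R^2)$, $\xi>0$. Then $\|F_R\|_\cH\lesssim R^{s_1}$. On spherical harmonics of degree $k$ we have $\sqrt L=k+(n-1)/2$. So $e^{i\pi\sqrt L}$ is a unimodular multiple of the antipodal map. The heat kernel lower bound on the sphere then gives
$$
|F_R(L)\chi_{B(z,1/R)}|\gtrsim\chi_{B(-z,1/R)} .
$$
Hence the norm of $F_R(L)$ on $L^p(S^n,w)$ is at least $cR^{(\alpha+\beta)/p}$. The uniform boundedness principle on $\cH$ completes the proof.
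\end{proof}

\end{document}
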